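\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\P{\mathbb{P}} \def\E{\mathbb{E}} \def\bP{\mathbf{P}} \def\bE{\mathbf{E}}
\def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\VV{\mathbb{V}}
\def\cE{\mathcal{E}} \def\cC{\mathcal{C}} \def\cA{\mathcal{A}} \def\cM{\mathcal{M}}
\def\la{\langle} \def\ra{\rangle} \def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$\medskip}}
\allowdisplaybreaks[4]

\begin{document}
\title{\bf Gaussian estimates without on-diagonal bounds for random walks in stationary environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
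Consider the constant speed random walk among stationary conductances of finite mean on $\Z^d$. We prove that, almost surely, the probability of travelling a distance $r$ by time $t\ge r$ is at most $K\exp(-cr^2/t)$, with one random constant $K$ for all $r$ and $t$. No ellipticity, mixing, isoperimetry or on-diagonal estimate is assumed. A lower bound of the same form holds when the inverse conductances also have finite mean. For a general speed measure, we show that an exponential bound at the ballistic scale implies a Gaussian bound at all smaller scales, and we determine the best constant in the exponent.
\end{abstract}
\noindent{\bf 2020 MR subject classification:} 60K37, 60J27, 60F10

\section{Introduction}
Consider a locally finite graph with vertex set $\VV$, symmetric weights $\mu_{xy}\ge0$ on its edges, and weights $\nu_x>0$ on its vertices. Let $X$ be the continuous time random walk generated by
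$$
\mathscr{L}f(x)=\frac1{\nu_x}\sum_{y\sim x}\mu_{xy}(f(y)-f(x)),
$$
with law $\P_x$ and expectation $\E_x$. The choice $\nu_x=\mu_x:=\sum_y\mu_{xy}$ gives the {\em constant speed random walk} (CSRW); vertices with $\mu_x=0$ are then ignored. Following Davies \cite{Da}, we call a metric $d_\nu$ {\em adapted} if
\begin{equation}\label{e:adapted}
\sum_{y\sim x}\mu_{xy}d_\nu(x,y)^2\le\nu_x\ \hbox{ for all }x,\qquad d_\nu(x,y)\le1\ \hbox{ if }\mu_{xy}>0 .
\end{equation}

Gaussian bounds for $X$ are usually derived from on-diagonal bounds, or from functional inequalities which imply them. In a random medium these may be false because of traps. We show that the Gaussian factor survives in any case.

By a {\em stationary environment} we mean random weights on the nearest neighbour graph $\Z^d$, defined on a probability space $(\Omega,\bP)$ with a measure preserving action $\omega\mapsto\omega^z$ of $\Z^d$, such that $\mu_{xy}(\omega^z)=\mu_{x+z,y+z}(\omega)$ and $\nu_x(\omega^z)=\nu_{x+z}(\omega)$. Conductances may vanish, so every translation invariant percolation is included. Write $\bE$ for the expectation under $\bP$. Let $|\cdot|$ be the Euclidean norm and $\tau_r=\inf\{t:|X_t|\ge r\}$.

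\begin{thm}\label{t:main}
Let $X$ be the CSRW in a stationary environment with $\bE\mu_0<\infty$.

(i) There is a random variable $K\ge1$ with $\bE[\mu_0K^2]\le C_0\bE\mu_0$, where $C_0$ is an absolute constant, such that almost surely
\begin{equation}\label{e:upper}
\P_0(\tau_r\le t)\le K\exp\left(-\frac{r^2}{8\pi t}\right)\qquad\hbox{for all }t\ge r>0.
\end{equation}

(ii) Suppose also that $\bE[1/\mu_{0y}]<\infty$ for all $y\sim0$. Then almost surely there is $K'<\infty$ such that
$$
\P_0(\tau_r\le t)\ge\exp\left(-K'-K'\frac{r^2}{t}\right)\qquad\hbox{for all }t\ge r\ge1.
$$
\end{thm}

\begin{cor}\label{c:point}
In the setting of Theorem \ref{t:main}(i), almost surely, for all $t,\eps>0$ the estimate
$$
\P_0(X_t=y)\le\frac{7K}{\eps\,t^{d/2}}\exp\left(-\frac{|y|^2}{30t}\right)
$$
holds for every $|y|\le t$ with at most $\eps t^{d/2}$ exceptions.
\end{cor}

The passage from on-diagonal bounds at two points to a Gaussian bound is due to Grigor'yan \cite{Gr}. It was carried over to graphs by Coulhon, Grigor'yan and Zucca \cite{CGZ}, by Folz \cite{Fo} and by Chen \cite{Ch}. The last paper, which is motivated by random conductances, is our starting point. Pointwise Gaussian bounds are known for uniformly elliptic weights \cite{De}, for Bernoulli percolation \cite{Ba}, for i.i.d.\ conductances bounded from below \cite{BD}, and under large scale volume and Poincar\'e inequalities \cite{BC,Sa}. For general ergodic conductances, Andres, Deuschel and Slowik \cite{ADS} obtained them when $\mu_{xy}\in L^p$, $1/\mu_{xy}\in L^q$ and $1/p+1/q<2/d$. See \cite{An,ACSY} for recent accounts.

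Without such hypotheses, two general tools are available. The Carne--Varopoulos bound \cite{Ca,Va} gives (\ref{e:upper}) with $K$ replaced by a power of $t$. The forward--backward martingale decomposition \cite{Ke,LZ,NPSS} gives Gaussian tails after averaging over the starting point or the environment; see also \cite{GLP}. Combined with the Borel--Cantelli lemma, it gives a bound like (\ref{e:upper}) with $K$ replaced by a power of $\log t$. Neither of these almost sure bounds gives any information when $r/\sqrt t$ is bounded.

\begin{remark}
(1) Exceptional points must be allowed in Corollary \ref{c:point}. Even for bounded i.i.d.\ conductances, $t^{d/2}\P_0(X_t=0)$ can be unbounded \cite{BBHK}.

(2) Stationarity cannot be dropped from (\ref{e:upper}), since Barlow and Perkins \cite{BP} found a subgraph of $\Z^2$ on which the walk is superdiffusive. Nor can the moment condition be dropped, since Berger and Salvi \cite{BS} found ergodic conductances for which the walk is ballistic.

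(3) For the discrete time walk, (\ref{e:upper}) holds with $2K$ in place of $K$. Indeed, the CSRW makes at least $n$ jumps by time $n$ with probability at least $1/2$.
\end{remark}

Theorem \ref{t:main}(i) has a deterministic counterpart: on every finite graph, most vertices satisfy a Gaussian bound at all times simultaneously.

\begin{thm}\label{t:finite}
Let $\VV$ be finite and $d_\nu$ be adapted. Let $F$ be a $1$-Lipschitz map from $(\VV,d_\nu)$ to a Hilbert space. Then there is a function $K$ with $\sum_x\nu_xK(x)^2\le C_0\sum_x\nu_x$ such that
$$
\P_x\Big(\sup_{t'\le t}|F(X_{t'})-F(x)|\ge r\Big)\le K(x)\exp\left(-\frac{r^2}{8\pi t}\right)\qquad\hbox{for all }x\in\VV,\ t\ge r>0.
$$
\end{thm}

Our last theorem treats general $\nu$. It says exactly when a Gaussian bound holds, and with which constant. Fix a unit vector $\xi$ and let $T_r=\inf\{t:\xi\cdot X_t\ge r\}$. For $\lambda>0$, define the quenched Lyapunov exponent (compare \cite{Ze}) and an associated constant by
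$$
\alpha(\lambda)=\liminf_{r\to\infty}-\frac1r\log\E_0e^{-\lambda T_r},\qquad
\sigma_*=\inf_{\lambda>0}\frac{\sqrt{2\lambda}}{\alpha(\lambda)}\in[0,\infty].
$$
Both are defined by large deviations at the ballistic scale. They may depend on $\omega$.

\begin{thm}\label{t:exact}
Consider a stationary environment with $\bE\nu_0<\infty$ in which $X$ does not explode. Almost surely the following hold.

(i) If $\lambda_0>0$ and $0<\beta<\alpha(\lambda_0)/\sqrt{\lambda_0}$, then there is $K<\infty$ such that
$$
\E_0e^{-\lambda T_r}\le Ke^{-\beta\sqrt\lambda\,r}\qquad\hbox{for all }r>0,\ 0<\lambda\le\lambda_0.
$$
In particular, $\alpha(\lambda)/\sqrt\lambda$ is non-increasing.

(ii) If $\sigma>\sigma_*$, then there are $K<\infty$ and $\delta>0$ such that
\begin{equation}\label{e:exact}
\P_0(T_r\le t)\le K\exp\left(-\frac{r^2}{2\sigma^2t}\right)\qquad\hbox{whenever }0<r\le\delta t.
\end{equation}
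If $0<\sigma<\sigma_*$, then no such $K$ and $\delta$ exist.

(iii) $\sigma_*<\infty$ if and only if $\P_0(T_{ct}\le t)$ decays exponentially in $t$ for some $c>0$.
\end{thm}

No moment of the conductances is assumed here, apart from $\bE\nu_0<\infty$. Adapted metrics give an explicit bound on $\sigma_*$.

\begin{cor}\label{c:adapted}
In the setting of Theorem \ref{t:exact}, let $d_\nu$ be a stationary adapted metric with $\liminf_{|z|\to\infty}d_\nu(0,z)/|z|\ge\rho$ almost surely, where $\rho>0$. Then $\sigma_*\le1/\rho$ almost surely. In particular, $\sigma_*\le1$ for the CSRW.
\end{cor}

\begin{remark}
In general $\sigma_*^2$ is not the variance in the central limit theorem, even for uniformly elliptic ergodic conductances; see Example \ref{x:layers}.
\end{remark}

The main new ingredient is a monotonicity formula. Stop the walk at an independent exponential time $\zeta$ of rate $\kappa\theta^2$. Up to an integrable error, the $\nu_0\bP$-average of $\E_0e^{\theta\xi\cdot X_\zeta}$ increases with $\theta$. Moreover, its derivative controls the set of environments in which the Gaussian bound fails at the scale $1/\theta$. So these sets are summable over scales.

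Section 2 introduces a framework which covers all three theorems, and collects estimates for the tilted generator. Section 3 contains the monotonicity formula and the resulting maximal inequality. In Section 4 we deduce Theorems \ref{t:main}(i) and \ref{t:finite}. In Section 5 we obtain Theorem \ref{t:exact} by a change of gauge. The lower bound is proved in Section 6.

\section{Supersolutions and the tilted generator}
A {\em reversible system} consists of the following measurable data:
\begin{itemize}
\item a finite measure space $(\Omega,\nu)$;
\item a space of oriented edges $e$ with endpoints $e_-,e_+\in\Omega$, and an involution $e\mapsto\bar e$ which exchanges the endpoints;
\item a kernel $q(x,de)$ carried by $\{e_-=x\}$, with finite total mass $q(x)$, such that the measure $\mu(de)=\int\nu(dx)q(x,de)$ is invariant under $e\mapsto\bar e$.
\end{itemize}
The walk $X$ crosses edges at the rates $q(x,de)$. We require that it does not explode from $\nu$-almost every starting point.

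A finite weighted graph is a reversible system. So is a stationary environment with $\bE\nu_0<\infty$ and no explosion, seen from the walker. In that case $\nu=\nu_0\bP$, the edge $(\omega,z)$ with $z\sim0$ leads from $\omega$ to $\omega^z$ at rate $\mu_{0z}/\nu_0$, and its reversal is $(\omega^z,-z)$.

For a function $f$ on $\Omega$, put $f_\pm(e)=f(e_\pm)$ and $\nabla f=f_+-f_-$. The positive part of $f$ is written $f^+$. Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\nu)$, and set
$$
\cE(f,g)=\frac12\int\nabla f\,\nabla g\,d\mu,\qquad\cE(f)=\cE(f,f).
$$
Fix a real function $\psi$ on the edges which is odd, that is, $\psi(\bar e)=-\psi(e)$. Let $S_t$ be the sum of $\psi$ over the edges crossed up to time $t$. For $\theta\in\R$ define
$$
Q_\theta f(x)=\int e^{\theta\psi(e)}f(e_+)\,q(x,de).
$$
By reversal, $\la g,Q_\theta f\ra=\la Q_{-\theta}g,f\ra$ for $f,g\ge0$. In particular, $Q_\theta$ respects equality $\nu$-a.e.

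Let $m$ be a positive number or a positive function. We call $U:\Omega\to[0,\infty]$ a {\em $(\theta,m)$-supersolution} if $Q_\theta U\le(m+q)U$. If $U(x)<\infty$, then under $\P_x$ the process $\exp(\theta S_t-\int_0^tm(X_{t'})dt')U(X_t)$ is a supermartingale along the successive jump times. Let $T$ be the time of the $N$-th jump, where $N$ is a stopping time for the sequence of edges crossed. If $U\ge1$, optional stopping gives
\begin{equation}\label{e:stop}
\E_x\Big[\exp\Big(\theta S_T-\int_0^Tm(X_t)\,dt\Big);\,T<\infty\Big]\le U(x).
\end{equation}

For a number $m>0$, let $u_{\theta,m}$ be the least $(\theta,m)$-supersolution which is at least $1$. It is the increasing limit of the iteration $U\mapsto1\vee(Q_\theta U/(m+q))$ started from $1$. Hence it is jointly measurable in $(\theta,m,x)$ and non-increasing in $m$. Our aim is to bound $u_{\theta,\kappa\theta^2}(x)$ uniformly in $\theta$. The first lemma reduces this to an integral estimate.

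\begin{lemma}\label{l:average}
For all $\kappa,b>0$, $p>1$, $A\ge0$ and $x\in\Omega$,
$$
\sup_{0<\theta\le b/p}u_{\theta,p\kappa\theta^2}(x)\le A+\left(\frac1{\log p}\int_0^b\big[(u_{\theta,\kappa\theta^2}(x)-A)^+\big]^2\,\frac{d\theta}\theta\right)^{1/2}.
$$
\end{lemma}
\pf Let $U=u_{\theta,m}$ and $0<c\le1$. By H\"older's inequality,
$$
Q_{c\theta}(U^c)\le q^{1-c}(m+q)^cU^c\le(cm+q)U^c.
$$
So $u_{c\theta,cm}\le U^c\le u_{\theta,m}$. Consequently, for every $\theta'\in[\theta,p\theta]$,
$$
u_{\theta,p\kappa\theta^2}\le u_{\theta,\kappa\theta\theta'}\le u_{\theta',\kappa\theta'^2}.
$$
Now average over $\theta'$ with respect to $d\theta'/\theta'$.\qed

Let $\Omega_n=\{q\le n\}$, and extend functions in $L^2(\Omega_n)$ by zero. Set
$$
\cC(f,g)=\int(\cosh\psi-1)|f_-g_+|\,d\mu.
$$
We shall use the following weak form of adaptedness:
\begin{equation}\label{e:D}
\cC(f,f)\le\cE(f)+\|f\|^2\qquad\hbox{for all $n$ and all }f\in L^2(\Omega_n).
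\end{equation}
Since $2|f_-f_+|\le f_-^2+f_+^2$, it holds in particular when
\begin{equation}\label{e:Dpoint}
\int(\cosh\psi(e)-1)\,q(x,de)\le1\qquad\hbox{for all }x.
\end{equation}

For the rest of this section, assume (\ref{e:D}). Fix $\kappa>1$, $b\in(0,1)$ and $n$. Here and in Section 3, constants $C$ depend only on $\kappa$ and $b$. For $0<\theta\le b$, put
$$
m=\kappa\theta^2,\qquad\|f\|_\theta^2=\|f\|^2+\theta^{-2}\cE(f),\qquad\gamma=\min\{\kappa-1,1-b^2\}.
$$
We have $2\cC(f,g)\le\cC(|f|+|g|,|f|+|g|)$. So (\ref{e:D}) and homogeneity give
\begin{equation}\label{e:Cbound}
\cC(f,g)\le2\|f\|_\theta\|g\|_\theta.
\end{equation}
Since $q\le n$ on $\Omega_n$, it follows that $\int\cosh\psi\,|f_-g_+|\,d\mu$ is bounded on the unit ball of $L^2(\Omega_n)$. Therefore
$$
B_{\pm\theta}f=1_{\Omega_n}\big((m+q)f-Q_{\pm\theta}f\big)
$$
are bounded and mutually adjoint operators on $L^2(\Omega_n)$. As $b<1$, they are continuously differentiable in $\theta$ in the operator norm. We have
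\begin{equation}\label{e:form}
\la g,B_\theta f\ra=m\la g,f\ra+\cE(g,f)-\int(\cosh\theta\psi-1)g_-f_+\,d\mu-\cA(g,f),
\end{equation}
where the form $\cA(g,f)=\int\sinh(\theta\psi)\,g_-f_+\,d\mu$ is antisymmetric.

Call an edge {\em short} if $|\psi|\le\theta^{-1/2}$, and {\em long} otherwise. Both classes are invariant under reversal. On short edges $|\theta\psi|\le1$, so $|e^{\theta\psi}-1|$ and $|\sinh\theta\psi|$ are at most $2\theta|\psi|$.

\begin{lemma}\label{l:forms}
For $f,g\in L^2(\Omega_n)$ and $0<\theta\le b$,
\begin{align}
\la f,B_\theta f\ra&\ge(\kappa-1)\theta^2\|f\|^2+(1-\theta^2)\cE(f)\ge\gamma\theta^2\|f\|_\theta^2,\label{e:coercive}\\
\la f^+,B_\theta f^+\ra&\le\la f^+,B_\theta f\ra,\label{e:markov}\\
\int_{\rm short}\psi^2(|f_-|+|f_+|)^2d\mu&\le8\|f\|^2+10\,\theta^{-1}\cE(f),\label{e:short}\\
\int_{\rm long}e^{\theta|\psi|}|g_-f_+|\,d\mu&\le C\theta^3\|f\|_\theta\|g\|_\theta,\label{e:long}\\
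|\cA(g,f)|&\le\theta\int_{\rm short}|\psi|\,|g_-f_+-g_+f_-|\,d\mu+C\theta^3\|f\|_\theta\|g\|_\theta,\label{e:anti}\\
|\la g,B_\theta f\ra|&\le C\theta^2\|f\|_\theta\|g\|_\theta.\label{e:sector}
\end{align}
\end{lemma}
\pf Since $\cosh\theta\psi-1\le\theta^2(\cosh\psi-1)$, (\ref{e:coercive}) follows from (\ref{e:form}) and (\ref{e:D}). The right side of (\ref{e:markov}) exceeds the left by $\la f^+,Q_\theta(-f)^+\ra\ge0$.

For (\ref{e:short}), use $(|f_-|+|f_+|)^2\le4|f_-f_+|+(\nabla f)^2$. Bound $\psi^2$ by $2(\cosh\psi-1)$ in the first term and by $\theta^{-1}$ in the second, and apply (\ref{e:D}).

On a long edge we have $|\psi|\ge1$ and $1\le\theta^3\psi^6$. Hence $e^{\theta|\psi|}\le\theta^3\psi^6e^{b|\psi|}\le C\theta^3(\cosh\psi-1)$, and (\ref{e:Cbound}) gives (\ref{e:long}). Symmetrizing the integral over the short edges then gives (\ref{e:anti}).

Finally, $g_-f_+-g_+f_-=g_-\nabla f-f_-\nabla g$. So (\ref{e:anti}), (\ref{e:short}) and the Cauchy--Schwarz inequality yield $|\cA(g,f)|\le C\theta^2\|f\|_\theta\|g\|_\theta$. The other terms of (\ref{e:form}) satisfy the same bound by Cauchy--Schwarz and (\ref{e:Cbound}).\qed

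Inequality (\ref{e:coercive}) is Davies' $L^2$ estimate, which plays the role of the integral maximum principle in \cite{CGZ,Ch}. It shows that $B_{\pm\theta}$ are invertible. Together with (\ref{e:markov}), applied to $\pm\psi$, it also shows that the inverses preserve positivity.

\section{Integral estimates across scales}
The goal of this section is the following estimate.

\begin{prop}\label{p:core}
Assume (\ref{e:D}). For $\kappa>1$ and $b\in(0,1)$ there are constants $A$ and $C$, depending only on $\kappa$ and $b$, such that
$$
\int_0^b\big\|(u_{\theta,\kappa\theta^2}-A)^+\big\|^2\,\frac{d\theta}\theta\le C\nu(\Omega).
$$
\end{prop}

Combine it with Lemma \ref{l:average}, taking $(\sqrt\kappa,\sqrt\kappa,1/\sqrt\kappa)$ in place of $(\kappa,p,b)$. This gives a maximal inequality, in which $K$ is the right side of the inequality in that lemma.

\begin{cor}\label{c:max}
Assume (\ref{e:D}) and let $\kappa>1$. There is a function $K$ with $\|K\|^2\le C_\kappa\nu(\Omega)$ such that $u_{\theta,\kappa\theta^2}\le K$ for all $0<\theta\le1/\kappa$.
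\end{cor}

The proof of the proposition rests on three lemmas. Dividing $\nu$ and $\mu$ by the same number, we may assume $\nu(\Omega)=1$. Keep $n$ fixed and set
$$
v=mB_\theta^{-1}1_{\Omega_n},\qquad w=mB_{-\theta}^{-1}1_{\Omega_n},\qquad s=\frac{v+w}2,\qquad a=\frac{v-w}2.
$$
Then $v,w\ge0$, so that $|a|\le s$ and $v\le2s$. By (\ref{e:coercive}),
\begin{equation}\label{e:apriori}
\|v\|_\theta,\ \|w\|_\theta,\ \|s\|_\theta,\ \|a\|_\theta\le\kappa/\gamma.
\end{equation}
Define
$$
J(\theta)=\la1,v\ra,\qquad\Delta(\theta)=\theta^{-2}\cE(s)+\|a\|^2.
$$
Passing to the sum and difference of a solution and an adjoint solution is a device from the variational theory of non-symmetric operators \cite{CG,FP}. At second order in $\psi$, the next lemma reduces to a resolvent estimate of the kind used by Kipnis and Varadhan \cite{KV}.

\begin{lemma}[Monotonicity formula]\label{l:monotone}
We have $\Delta(\theta)\le C(\theta J'(\theta)+C\theta)$ for $0<\theta\le b$. Consequently,
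$$
\int_0^b\Delta(\theta)\,\frac{d\theta}\theta\le C.
$$
\end{lemma}
\pf Since $J=\la1_{\Omega_n},(B_\theta/m)^{-1}1_{\Omega_n}\ra$, we have $J'=-\la w,(B_\theta/m)'v\ra$. Here $B_\theta/m=I+(q-Q_\theta)/(\kappa\theta^2)$ on $L^2(\Omega_n)$, and so
$$
m\theta J'=2\cE(w,v)+\int\big(\theta\psi e^{\theta\psi}-2e^{\theta\psi}+2\big)w_-v_+\,d\mu.
$$
By Taylor's formula, $|ye^y-2e^y+2+\sinh y|\le C|y|^3e^{|y|}$. For $y=\theta\psi$ this is at most $C\theta^3(\cosh\psi-1)$, because $b<1$. So (\ref{e:Cbound}) and (\ref{e:apriori}) give
\begin{align*}
m\theta J'&\ge2\cE(w,v)-\cA(w,v)-C\theta^3\\
&=2\cE(s)-2\cE(a)+2\cA(a,s)-C\theta^3.
\end{align*}
Now test the identity $B_\theta v-B_{-\theta}w=0$ against $a$. Replacing $\theta$ by $-\theta$ in (\ref{e:form}) only changes the sign of $\cA$. Hence
$$
\cA(a,s)=\la a,B_\theta a\ra\ge(\kappa-1)\theta^2\|a\|^2+(1-\theta^2)\cE(a).
$$
This cancels the negative term, and we obtain
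$$
m\theta J'\ge2\cE(s)+2(\kappa-1)\theta^2\|a\|^2-2\theta^2\cE(a)-C\theta^3.
$$
Since $\cE(a)\le C\theta^2$, the first assertion follows on dividing by $\theta^2$. The second follows by integration, as $0\le J\le\kappa/\gamma$.\qed

Next we show that $\Delta$ controls both the large values of $s$ and the small values of $v$. Put $M=2\kappa/\gamma$.

\begin{lemma}\label{l:large}
$\|(s-M)^+\|^2\le C(\Delta+\theta)$.
\end{lemma}
\pf Let $\eta=(1-M/s)^+$, with $\eta=0$ where $s=0$, and let $g=\eta v$. Then
\begin{equation}\label{e:eta}
M\eta\le(s-M)^+=\eta s\le g+|a|.
\end{equation}
On every edge we have $s_-s_+(\nabla\eta)^2\le(\nabla s)^2$. Indeed, if $s_-,s_+\ge M$, the left side equals $M^2(\nabla s)^2/(s_-s_+)$. If $s_-<M<s_+$, it is at most $(s_+-M)^2$. The other cases are symmetric or trivial. Since $v\le2s$, we get
\begin{equation}\label{e:gradeta}
\int v_-v_+(\nabla\eta)^2d\mu\le8\cE(s)\le8\theta^2\Delta.
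\end{equation}
By the definition of $B_\theta$,
\begin{equation}\label{e:cacc}
\la g,B_\theta g\ra=\la\eta^2v,B_\theta v\ra+\int e^{\theta\psi}v_-v_+\,\eta_-(\eta_--\eta_+)\,d\mu.
\end{equation}
By (\ref{e:eta}), the first term on the right satisfies
$$
\la\eta^2v,B_\theta v\ra=\kappa\theta^2\la\eta,g\ra\le\tfrac12\gamma\theta^2(\|g\|+\|a\|)\|g\|.
$$
In the integral, the long edges contribute at most $C\theta^3$, by (\ref{e:long}) and (\ref{e:apriori}). On the short edges, write $e^{\theta\psi}=1+(e^{\theta\psi}-1)$. After symmetrization, the term $1$ contributes
$$
\frac12\int_{\rm short}v_-v_+(\nabla\eta)^2d\mu\le4\theta^2\Delta.
$$
Next, $\eta_-^2\le2\eta_-\eta_++(\nabla\eta)^2$. Hence (\ref{e:D}) and (\ref{e:gradeta}) give
$$
\int_{\rm short}\psi^2\eta_-^2v_-v_+\,d\mu\le4\cC(g,g)+8\theta\Delta\le4\|g\|_\theta^2+8\Delta.
$$
By Cauchy--Schwarz and (\ref{e:gradeta}), the term $e^{\theta\psi}-1$ therefore contributes at most
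$$
2\theta\int_{\rm short}|\psi|\,\eta_-|\nabla\eta|\,v_-v_+\,d\mu\le C\theta^2\big(\Delta^{1/2}\|g\|_\theta+\Delta\big).
$$
Insert these bounds into (\ref{e:cacc}), and use (\ref{e:coercive}) and $\|a\|\le\Delta^{1/2}$. The result is
$$
\tfrac12\gamma\|g\|_\theta^2\le C\big(\Delta^{1/2}\|g\|_\theta+\Delta+\theta\big).
$$
Thus $\|g\|^2\le C(\Delta+\theta)$, and (\ref{e:eta}) finishes the proof.\qed

\begin{lemma}\label{l:small}
The function $f=(s-2v)^+$ satisfies $\|f\|_\theta^2\le C(\Delta+\theta)$.
\end{lemma}
\pf Since $f=(-s-2a)^+$ and $|a|\le s$, we have $f\le|a|$ everywhere, and $s\le2|a|$ on $\{f>0\}$. Also $\|f\|_\theta\le C$ by (\ref{e:apriori}). Using (\ref{e:coercive}), (\ref{e:markov}), $B_\theta v\ge0$ and (\ref{e:form}), we get
\begin{equation}\label{e:small}
\gamma\theta^2\|f\|_\theta^2\le\la f,B_\theta s\ra\le m\la f,s\ra+\cE(f,s)-\cA(f,s).
\end{equation}
Here $\la f,s\ra\le2\|a\|^2\le2\Delta$ and $\cE(f,s)\le\theta^2\Delta^{1/2}\|f\|_\theta$. To treat the last term, we claim that
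$$
|f_-s_+-f_+s_-|\le2(|a_-|+|a_+|)(|\nabla f|+|\nabla s|).
$$
By symmetry we may assume $s_-\le s_+$. Write $f_-s_+-f_+s_-=f_-\nabla s-s_-\nabla f$, and recall that $f_-\le|a_-|$. If $\nabla f\ne0$, then $f>0$ at one of the endpoints, so $s_-\le2(|a_-|+|a_+|)$. This proves the claim.

By (\ref{e:short}) and (\ref{e:apriori}), $\int_{\rm short}\psi^2(|a_-|+|a_+|)^2d\mu\le C(\Delta+\theta)$. Hence (\ref{e:anti}), the claim and Cauchy--Schwarz give
$$
|\cA(f,s)|\le C\theta^2(\Delta+\theta)^{1/2}\big(\|f\|_\theta+\Delta^{1/2}\big)+C\theta^3.
$$
Substituting this into (\ref{e:small}) proves the lemma.\qed

\noindent{\bf Proof of Proposition \ref{p:core}.}
Let $f$ be as in Lemma \ref{l:small}. On $\Omega_n$, iterate the map $R\mapsto f\vee(Q_\theta R/(m+q))$, starting from $f$. The iterates increase. They are bounded by $B_\theta^{-1}|B_\theta f|\in L^2(\Omega_n)$, because this function dominates $f$ and is a supersolution on $\Omega_n$. Their limit $R$ satisfies
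$$
R\ge f,\qquad B_\theta R\ge0,\qquad B_\theta R=0\ \hbox{ on }\{R>f\}.
$$
Thus $\la R,B_\theta R\ra=\la f,B_\theta R\ra$. By (\ref{e:coercive}) and (\ref{e:sector}), $\|R\|_\theta\le C\|f\|_\theta$.

Set $U_n=2v+R$. Then $B_\theta U_n\ge0$ and $s\le U_n\le4s+R$. We now display the dependence of $\Delta$ on $n$. Lemmas \ref{l:large} and \ref{l:small} give
\begin{equation}\label{e:Un}
\|(U_n-4M)^+\|^2\le C(\Delta_n(\theta)+\theta).
\end{equation}

Let $\zeta$ be an independent exponential time of rate $m$, and let $E_n$ be the event that $X$ stays in $\Omega_n$ up to time $\zeta$. Iterating the equation $v=(m+Q_\theta v)/(m+q)$ on $\Omega_n$ gives $v(x)\ge\E_x[e^{\theta S_\zeta};E_n]$. Likewise $w(x)\ge\E_x[e^{-\theta S_\zeta};E_n]$. Hence $U_n(x)\ge s(x)\ge\P_x(E_n)$. Since there is no explosion, $\P_x(E_n)\to1$ for almost every $x$.

So $U=\liminf_nU_n$ satisfies $U\ge1$ a.e. By Fatou's lemma, $Q_\theta U\le(m+q)U$ a.e. It follows that $u_{\theta,m}\le U$ a.e. Applying Fatou's lemma twice more, we deduce from (\ref{e:Un}) and Lemma \ref{l:monotone} that
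$$
\int_0^b\big\|(u_{\theta,\kappa\theta^2}-4M)^+\big\|^2\,\frac{d\theta}\theta\le C\liminf_{n\to\infty}\int_0^b(\Delta_n(\theta)+\theta)\,\frac{d\theta}\theta\le C.
$$
\qed

\section{Proof of Theorems \ref{t:main}(i) and \ref{t:finite}}
Both results are special cases of the next proposition. The freedom to change the speed measure is what makes its constants independent of the dimension.

\begin{prop}\label{p:hilbert}
Let $\Psi$ be an odd $\R^N$-valued function on the edges of a reversible system. Suppose that $|\Psi|\le1$ and $\int|\Psi|^2q(x,de)\le1$ for all $x$. Let $Z_t$ be the sum of $\Psi$ over the edges crossed up to time $t$. Then there is a function $K\ge1$ with $\|K\|^2\le C_0\nu(\Omega)$, where $C_0$ is an absolute constant, such that for almost every $x$,
$$
\P_x\Big(\sup_{t'\le t}|Z_{t'}|\ge r\Big)\le K(x)\exp\left(-\frac{r^2}{8\pi t}\right)\qquad\hbox{for all }t\ge r>0.
$$
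\end{prop}
\pf Let $g$ be a standard Gaussian vector in $\R^N$, with expectation $E^g$. Put $\psi=g\cdot\Psi$ and
$$
V_g(x)=1+\int(\cosh\psi-1)\,q(x,de).
$$
Then $1\le V_g\le\cosh|g|$ and $V_{-g}=V_g$. Moreover $E^gV_g\le2$, since $E^g\cosh\psi-1=e^{|\Psi|^2/2}-1\le|\Psi|^2$.

The time changed system with measure $V_g\nu$ and kernel $q/V_g$ is reversible and satisfies (\ref{e:Dpoint}). Apply Corollary \ref{c:max} to it with $\kappa=2$. We obtain $K_g(x)\ge1$, jointly measurable in $(g,x)$, such that
$$
\int K_g^2V_g\,d\nu\le C\int V_g\,d\nu.
$$
A $(\theta,2\theta^2)$-supersolution of the new system is a $(\theta,2\theta^2V_g)$-supersolution of the original one. Let $T=\inf\{t:|Z_t|\ge r\}$ and $I_g=\int_0^TV_g(X_t)dt$. By (\ref{e:stop}),
$$
\E_x\big[e^{\theta g\cdot Z_T-2\theta^2I_g};\,T\le t\big]\le K_g(x)\qquad\hbox{for }0<\theta\le\tfrac12.
$$
Fix a path with $T\le t$. The symmetry $g\mapsto-g$ and Jensen's inequality give
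$$
E^ge^{\theta g\cdot Z_T-2\theta^2I_g}\ge\tfrac12E^ge^{\theta|g\cdot Z_T|-2\theta^2I_g}\ge\tfrac12\exp\big(\theta r\sqrt{2/\pi}-4\theta^2t\big).
$$
Choose $\theta=\sqrt{2/\pi}\,r/(8t)\le1/2$. The last exponent then equals $r^2/(8\pi t)$. By Fubini's theorem, the assertion holds with $K=2E^gK_g$, and $\|K\|^2\le8C\nu(\Omega)$.\qed

\noindent{\bf Proof of Theorems \ref{t:main}(i) and \ref{t:finite}.}
For the first theorem take $\Psi(\omega,z)=z$; here $q\equiv1$. For the second take $\Psi(x,y)=F(y)-F(x)$. Its values span a finite dimensional space, and the hypotheses follow from (\ref{e:adapted}).\qed

\noindent{\bf Proof of Corollary \ref{c:point}.}
By (\ref{e:upper}),
$$
\sum_{|y|\le t}\P_0(X_t=y)\,e^{|y|^2/(30t)}\le1+\frac K{30}\int_0^\infty e^{l/30-l/(8\pi)}\,dl\le7K.
$$
Each exceptional point contributes more than $7K/(\eps t^{d/2})$ to this sum.\qed

\section{The best constant in the exponent}
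In this section (\ref{e:D}) is not assumed. We show that the existence of a single finite supersolution implies (\ref{e:D}) after a gradient is added to $\psi$. The gradient is chosen so that it can be removed again at no cost in the exponent. For periodic diffusions, the monotonicity in Theorem \ref{t:exact}(i) can be read off from Nadin's formula for the principal eigenvalue \cite{Na}. The point here is the bound uniform in $\lambda$ and $r$.

\begin{prop}\label{p:gauge}
Consider any reversible system and any odd $\psi$. Let $\theta_0,\lambda_0>0$ and $p\in(0,1)$. Then
$$
\sup_{0<l\le1}u_{pl\theta_0,\,l^2\lambda_0}<\infty\qquad\hbox{almost everywhere on }\{u_{\theta_0,\lambda_0}<\infty\}.
$$
\end{prop}
\pf Put $\kappa=p^{-1/2}>1$. After rescaling $\psi$ and time, we may assume $\theta_0=1$ and $\lambda_0=1/\kappa$. Write $u=u_{1,\lambda_0}$. If $u(x)<\infty$, then $Q_1u(x)<\infty$. So the walk never leaves $\{u<\infty\}$, and we restrict the system to this set.

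For $f\ge0$ define
$$
G_{\theta,m}f=\sum_{k\ge0}\Big(\frac1{m+q}Q_\theta\Big)^k\frac f{m+q}.
$$
This is the least non-negative solution of $(m+q)U\ge Q_\theta U+f$, and it satisfies this relation with equality. By reversal, $G_{\theta,m}$ and $G_{-\theta,m}$ are adjoint.

\medskip
{\em Step 1: the gauge.} Since $(1+q)u\ge Q_1u+(1-\lambda_0)u$, we have $G_{1,1}u\le u/(1-\lambda_0)$. Set $u^*=G_{-1,1}(1/u)>0$. Then
$$
\la u,u^*\ra=\la G_{1,1}u,1/u\ra\le\frac{\nu(\Omega)}{1-\lambda_0}.
$$
In particular $u^*<\infty$ a.e., and as above we may assume that this holds everywhere. Define
$$
h=\sqrt{uu^*}\in L^2(\nu),\qquad\varphi=\frac12\log\frac u{u^*},\qquad\tilde\psi=\psi+\nabla\varphi.
$$
Objects defined from $\tilde\psi$ will carry a tilde. Thus $\tilde Q_\theta f=e^{-\theta\varphi}Q_\theta(e^{\theta\varphi}f)$. Since $u=e^\varphi h$ and $u^*=e^{-\varphi}h$, we have $\tilde Q_{\pm1}h\le(1+q)h$. By convexity in $\theta$,
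\begin{equation}\label{e:h}
\tilde Q_\theta h\le(1+q)h\qquad\hbox{for }|\theta|\le1.
\end{equation}
Let $f\in L^2(\Omega_n)$. From $2|f_-f_+|\le f_-^2h_+/h_-+f_+^2h_-/h_+$ and (\ref{e:h}), we get
$$
\int\cosh\tilde\psi\,|f_-f_+|\,d\mu\le\int\cosh\tilde\psi\,f_-^2\frac{h_+}{h_-}\,d\mu\le\int(1+q)f^2d\nu.
$$
Subtract the identity $\int|f_-f_+|\,d\mu=\int qf^2d\nu-\cE(|f|)$, and use $\cE(|f|)\le\cE(f)$. We see that $\tilde\psi$ satisfies (\ref{e:D}).

\medskip
{\em Step 2: removing the gauge.} Let $0<\theta\le b:=1/\kappa$ and $m=\kappa\theta^2$. Since $u\ge1$, we have $e^{-\varphi}=h/u\le h$. Considering the cases $h^\theta\le2$ and $h^\theta>2$ separately gives
\begin{equation}\label{e:onesided}
e^{-\theta\varphi}\le h^\theta\le2+2^{1-1/\theta}h.
\end{equation}
By (\ref{e:h}), the function $H_\theta=h+\tilde G_{\theta,m}h$ is a $(\theta,m)$-supersolution for $\tilde\psi$. The series defining $\tilde G_{\theta,m}h$, restricted to paths in $\Omega_n$, is at most $\tilde B_\theta^{-1}(h1_{\Omega_n})$. So (\ref{e:coercive}) and monotone convergence give $\|H_\theta\|\le C\theta^{-2}\|h\|$, and hence
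\begin{equation}\label{e:H}
\int_0^b\|2^{1-1/\theta}H_\theta\|^2\,\frac{d\theta}\theta<\infty.
\end{equation}

Now $e^{\theta\varphi}(2\tilde u_{\theta,m}+2^{1-1/\theta}H_\theta)$ is a $(\theta,m)$-supersolution for $\psi$. It is at least $1$ by (\ref{e:onesided}), so it dominates $u_{\theta,m}$. With $A$ as in Proposition \ref{p:core}, this gives
$$
\big(u_{\theta,m}-2Ae^{|\varphi|}\big)^+\le e^{|\varphi|}\big(2(\tilde u_{\theta,m}-A)^++2^{1-1/\theta}H_\theta\big).
$$
Apply Proposition \ref{p:core} to $\tilde\psi$ and use (\ref{e:H}). For almost every $x$, the right side is then square integrable with respect to $d\theta/\theta$ on $(0,b]$. By Lemma \ref{l:average},
$$
\sup_{0<\theta\le\kappa^{-2}}u_{\theta,\kappa^2\theta^2}(x)<\infty.
$$
Finally take $\theta=pl=\kappa^{-2}l$, and note that $\kappa^2\theta^2\le l^2\lambda_0$.\qed

\noindent{\bf Proof of Theorem \ref{t:exact}.}
Take $\psi(\omega,z)=\xi\cdot z$, so that $S_t=\xi\cdot X_t$. We work on the event of full probability on which Proposition \ref{p:gauge} holds for all rational parameters.

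(i) Let $\theta,\lambda>0$. By the Markov property at the first jump, $\omega\mapsto\E_0\sup_te^{\theta S_t-\lambda t}$ is a $(\theta,\lambda)$-supersolution, and it is at least $1$. Therefore
$$
u_{\theta,\lambda}(\omega)\le\E_0\sup_{t\ge0}e^{\theta S_t-\lambda t}\le\sum_{k\ge0}e^{\theta(k+1)}\E_0e^{-\lambda T_k},
$$
which is finite if $\theta<\alpha(\lambda)$. Choose rational numbers $\lambda_1\ge\lambda_0$, $\theta_1\in(0,\alpha(\lambda_0))$ and $p\in(0,1)$ with $p\theta_1/\sqrt{\lambda_1}\ge\beta$. Then $u_{\theta_1,\lambda_1}(\omega)<\infty$. Apply Proposition \ref{p:gauge} to $(\theta_1,\lambda_1,p)$ and take $l=\sqrt{\lambda/\lambda_1}$. By (\ref{e:stop}), there is $K<\infty$ such that
$$
e^{\beta\sqrt\lambda\,r}\,\E_0e^{-\lambda T_r}\le u_{pl\theta_1,\lambda}(\omega)\le K\qquad\hbox{for all }r>0,\ 0<\lambda\le\lambda_0.
$$
This implies $\alpha(\lambda)\ge\beta\sqrt\lambda$, which gives the monotonicity.

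(ii) Let $\sigma>\sigma_*$. Then (i) applies with $\beta=\sqrt2/\sigma$ and some $\lambda_0$. Thus $\P_0(T_r\le t)\le Ke^{\lambda t-\beta\sqrt\lambda r}$ for $\lambda\le\lambda_0$. The choice $\lambda=r^2/(2\sigma^2t^2)$ gives (\ref{e:exact}) with $\delta=\sigma\sqrt{2\lambda_0}$.

Conversely, suppose that (\ref{e:exact}) holds for some $\sigma$, $K$ and $\delta$. For $\eps\in(0,1)$,
\begin{align*}
\E_0e^{-\lambda T_r}&\le\P_0(T_r\le r/\delta)+K\int_0^\infty\lambda e^{-\lambda t-r^2/(2\sigma^2t)}dt\\
&\le Ke^{-\delta r/(2\sigma^2)}+K\eps^{-1}e^{-\sqrt{2(1-\eps)\lambda}\,r/\sigma}.
\end{align*}
So $\alpha(\lambda)\ge\sqrt{2\lambda}/\sigma$ for small $\lambda$, that is, $\sigma_*\le\sigma$.

(iii) If $\sigma_*<\infty$, use (\ref{e:exact}) with $r=\delta t$. For the converse, note that $\E_0e^{-T_r}\le\P_0(T_r\le r/c)+e^{-r/c}$. So exponential decay implies $\alpha(1)>0$.\qed

\noindent{\bf Proof of Corollary \ref{c:adapted}.}
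Fix $\rho'\in(0,\rho)$ and put $\varphi(\omega)=\sup_y(\rho'\xi\cdot y-d_\nu(0,y))$. This is non-negative and almost surely finite. By stationarity,
$$
\rho'\xi\cdot z+\varphi(\omega^z)=\sup_y\big(\rho'\xi\cdot y-d_\nu(z,y)\big).
$$
Hence the odd function $\psi(\omega,z)=\rho'\xi\cdot z+\varphi(\omega^z)-\varphi(\omega)$ satisfies $|\psi|\le d_\nu(0,z)$. Its sum along the walk satisfies $S_t\ge\rho'\xi\cdot X_t-\varphi(\omega)$.

Let $\eps>0$ and $\kappa>1$. By (\ref{e:adapted}), condition (\ref{e:Dpoint}) holds for the function $\eps\psi$ and the kernel $q/(\cosh\eps-1)$. Corollary \ref{c:max} with $\theta=1/\kappa$ and (\ref{e:stop}) give $\alpha(\kappa\theta^2(\cosh\eps-1))\ge\theta\eps\rho'$ almost surely. Thus
$$
\sigma_*\le\frac{\sqrt{2\kappa(\cosh\eps-1)}}{\eps\rho'}.
$$
Let $\eps\to0$, $\kappa\to1$ and $\rho'\to\rho$ along sequences. For the last assertion, note that the Euclidean metric is adapted for the CSRW.\qed

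\begin{example}\label{x:layers}
On $\Z^2$, let $\nu\equiv1$ and let all vertical conductances be $1$. Let all horizontal conductances in row $j$ equal $b_j$, where the $b_j$ are i.i.d.\ and uniform on $\{1,2\}$. For $\xi=(1,0)$, the variance in the central limit theorem is $3$, whereas $\sigma_*^2\ge4$.
\end{example}
\pf The vertical coordinate $Y$ is a simple random walk. The horizontal coordinate is a martingale with bracket $2\int_0^tb_{Y_{t'}}dt'\sim3t$, which gives the variance. For each $L$ there are $L$ consecutive rows with $b_j=2$. The process $Y$ stays in them throughout $[1,t]$ with probability at least $c(\omega,L)e^{-Ct/L^2}$. Given this, the horizontal coordinate moves during $[1,t]$ as a simple random walk of rate $4$, whose rate function $I$ satisfies $I(y)\sim y^2/8$ as $y\to0$. Take $r=yt$ in (\ref{e:exact}), and let $t\to\infty$ and then $L\to\infty$. We find $y^2/(2\sigma^2)\le I(y)$ for small $y$, so $\sigma^2\ge4$.\qed

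\section{The lower bound}
Assume the hypotheses of Theorem \ref{t:main}(ii). We now work on $\Z^d$ with $\omega$ fixed, and constants may depend on $\omega$. Let $\Lambda_k(z)=z+[-k,k]^d\cap\Z^d$ and $\Lambda_k=\Lambda_k(0)$. Write $[f]_\Lambda$ for the unweighted average of $f$ over $\Lambda$, and put
$$
\check\mu_z=\sum_{y\sim z}\frac1{\mu_{zy}},\qquad|\nabla f|(z)=\sum_{y\sim z}|f(y)-f(z)|,\qquad W_f(z)=\sum_{y\sim z}\mu_{zy}(f(y)-f(z))^2.
$$
Let $\cM f(z)=\sup_{k\ge0}[\,|f|\,]_{\Lambda_k(z)}$. By the ergodic theorem, $\cM\mu(0)$ and $\cM\check\mu(0)$ are almost surely finite. For $\Lambda=\Lambda_k(z)$, the $\ell^1$ Poincar\'e inequality and Cauchy--Schwarz give
\begin{equation}\label{e:poincare}
\big[\,|f-[f]_\Lambda|\,\big]_\Lambda\le Ck\,[\,|\nabla f|\,]_\Lambda\le Ck\big([\check\mu]_\Lambda[W_f]_\Lambda\big)^{1/2},
\end{equation}
where $C$ depends only on $d$. We first show that the walk does not concentrate on small sets. Let $\zeta$ be an independent exponential time of rate $\theta^2$.

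\begin{lemma}\label{l:spread}
Almost surely there are $L\ge1$ and $\delta,\theta_1\in(0,1)$ such that
$$
\P_0(|X_\zeta|<L/\theta,\ X_\zeta\notin D)\ge\tfrac12
$$
for all $\theta\le\theta_1$ and all $D\subset\Z^d$ with $|D|\le\delta\theta^{-d}$.
\end{lemma}
\pf By (\ref{e:upper}), $\P_0(|X_\zeta|\ge L/\theta)\le e^{-3}+Ke^{-L^2/(24\pi)}$ for $\theta\le3/L$. Choose $L$ so that this is at most $1/8$.

Call $z$ {\em good} if $\mu_z\le N$ and $\cM\check\mu(z)\le N$, and {\em bad} otherwise. The environment seen from the walker is stationary under $\mu_0\bP$. By Birkhoff's theorem and bounded convergence, the Ces\`aro means of $\P_0(X_t\hbox{ is bad})$ converge almost surely to a limit $\pi_N$ with $\bE[\mu_0\pi_N]=\bE[\mu_0;0\hbox{ is bad}]$. Thus $\pi_N\downarrow0$ almost surely as $N\to\infty$. The Abel means have the same limit. So we can fix $N$ such that $\P_0(X_\zeta\hbox{ is bad})\le1/8$ for all small $\theta$.

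Let $G(z)=\P_0(X_\zeta=z)/\mu_z$. Then $(\theta^2-\mathscr L)G=\theta^21_{\{0\}}/\mu_0$ and $\sum_z\mu_zG(z)=1$. For $\ell>0$ put $g=G\wedge\ell$. Then $\sum_z\mu_zg(z)^2\le\ell$. Testing the equation against $g$ gives $\sum_zW_g(z)\le2\theta^2\ell$.

Suppose that $z$ is good and $G(z)>\ell$. Then $\ell<1/\mu_z\le N$. Let $k=\lceil(4N/\ell)^{1/d}\rceil\le2(4N/\ell)^{1/d}$. By Cauchy--Schwarz, $[g]_{\Lambda_k(z)}^2\le N\ell k^{-d}\le\ell^2/4$. Summing (\ref{e:poincare}) over dyadic cubes centred at $z$, we obtain
$$
\ell/2\le g(z)-[g]_{\Lambda_k(z)}\le Ck\big(N\cM W_g(z)\big)^{1/2}.
$$
The weak type $(1,1)$ inequality for $\cM$ now gives
$$
|\{z\hbox{ good}:G(z)>\ell\}|\le C\theta^2\ell^{-1-2/d}.
$$
Sum over the levels $2^j\ell$, $j\ge0$, using $\mu_z\le N$. We find
$$
\P_0(X_\zeta\hbox{ is good},\ G(X_\zeta)>\ell)\le C\theta^2\ell^{-2/d}.
$$
This is at most $1/8$ when $\ell=C'\theta^d$ with $C'$ large. Finally, the good points of $D$ at which $G\le\ell$ have total probability at most $N\ell|D|\le NC'\delta$. This is at most $1/8$ for small $\delta$.\qed

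\noindent{\bf Proof of Theorem \ref{t:main}(ii).}
Since $\tau_r\le T_r$, it suffices to bound $\P_0(T_r\le t)$ from below. Let $r\ge1$ and $\theta>0$. Set $u(z)=\E_ze^{-\theta^2T_r}$ and $h=-\log u\ge0$. Then $\mathscr Lu\le\theta^2u$ on all of $\Z^d$. As in Moser's logarithmic estimate, multiply by $\mu_z\eta(z)^2/u(z)$, where $\eta$ has finite support, and sum over $z$. With $c_{zy}=(h(z)-h(y))/2$, the result is
$$
\sum_{\{z,y\}}\mu_{zy}\big(\eta(z)e^{c_{zy}}-\eta(y)e^{-c_{zy}}\big)^2\le\theta^2\sum_z\mu_z\eta(z)^2+\sum_{\{z,y\}}\mu_{zy}(\eta(z)-\eta(y))^2.
$$
Let $k\ge1/\theta$ be an integer. Take $\eta$ with values in $[0,1]$, equal to $1$ on $\Lambda_{k+1}$, supported in $\Lambda_{3k}$, and changing by at most $1/k$ along each edge. We obtain $[W_h]_{\Lambda_k}\le C\theta^2$. By (\ref{e:poincare}),
\begin{equation}\label{e:osc}
\big[\,|h-[h]_{\Lambda_k}|\,\big]_{\Lambda_k}\le C\theta k.
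\end{equation}
If $k\ge3\sqrt d\,r$, then $h$ vanishes on at least a quarter of $\Lambda_k$, and (\ref{e:osc}) gives $[h]_{\Lambda_k}\le C\theta k$. For smaller $k$, apply (\ref{e:osc}) to $2k,4k,\dots$ until this size is reached. In either case,
\begin{equation}\label{e:meanh}
[h]_{\Lambda_k}\le C\theta(r+k)\qquad\hbox{for all integers }k\ge1/\theta.
\end{equation}

Suppose $\theta\le\theta_1$, and take $k=\lceil L/\theta\rceil$. By (\ref{e:meanh}) and Markov's inequality, $h\le C(1+\theta r)$ on $\Lambda_k$ outside a set of at most $\delta\theta^{-d}$ points. Since $e^{-\theta^2t}u(X_t)$ is a supermartingale, Lemma \ref{l:spread} gives
$$
u(0)\ge\E_0\big[e^{-\theta^2\zeta}u(X_\zeta)\big]\ge e^{-2}\big(\tfrac12-e^{-2}\big)e^{-C(1+\theta r)}.
$$
If $\theta>\theta_1$, take $k=\lceil1/\theta_1\rceil$ in (\ref{e:meanh}) to get $h(0)\le|\Lambda_k|\,[h]_{\Lambda_k}\le C\theta r$. So there is $C_1$ such that $u(0)\ge e^{-C_1(1+\theta r)}$ for all $\theta>0$ and $r\ge1$.

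Finally, $\P_0(T_r\le t)\ge u(0)-e^{-\theta^2t}$. Choose $\theta=C_1r/t+\sqrt{(C_1+1)/t}$. Then $\theta^2t\ge C_1(1+\theta r)+1$ and $\theta r\le C(1+r^2/t)$. Therefore
$$
\P_0(T_r\le t)\ge(1-e^{-1})e^{-C_1(1+\theta r)}\ge\exp\left(-K'-K'\frac{r^2}t\right)
$$
for some $K'$ which does not depend on $r$ and $t$.\qed

\end{document}
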